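\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sp}{\mathbb S}
\newcommand{\B}{\mathcal B}
\newcommand{\G}{\mathcal G}
\newcommand{\one}{\mathbf 1}
\newcommand{\e}{\varepsilon}
\newcommand{\ex}{\mathrm e}
\DeclareMathOperator{\re}{Re}
\let\phi=\varphi

\title[Many solutions for a critical Sobolev system]{Superpolynomially many solutions for a critical Sobolev system. The nonradial case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We count the positive finite energy solutions of
\[
-\Delta u_i=\sum_{j=1}^k a_{ij}u_j^{\frac{N+2}{N-2}}\quad\text{in }\R^N
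\]
up to conformal transformations. Let $m=\lfloor (N-1)/2\rfloor$. For two equations with $a_{11}=a_{22}=\alpha$, $a_{12}=a_{21}=1-\alpha$ and $N\ne6$, there are at least $\exp(c\alpha^{m/4})$ nonradial solutions for every large $\alpha$. In all dimensions $N\ge3$, the number of branches leaving the bubble at the $n$-th critical value grows at least like the exponential of a power of $n$. For odd $n$ we prove the same for a large class of $k\times k$ matrices, not necessarily symmetric.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Setting of the problem}

Let $N\ge3$ and $p=\frac{N+2}{N-2}$. Our subject is the system
\begin{equation}\label{sys}
\begin{cases}
\displaystyle-\Delta u_i=\sum_{j=1}^k a_{ij}u_j^{p}&\text{in }\R^N,\\
u_i>0,\quad u_i\in D^{1,2}(\R^N),
\end{cases}
\qquad i=1,\dots,k,
\end{equation}
where $A=(a_{ij})$ fixes the vector $\one=(1,\dots,1)$. It is solved by $(U,\dots,U)$, with
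\[
U(x)=[N(N-2)]^{\frac{N-2}4}(1+|x|^2)^{-\frac{N-2}2}.
\]
A M\"obius transformation $\gamma$ acts on solutions by $u\mapsto|\det D\gamma|^{\frac{N-2}{2N}}u\circ\gamma$. Two solutions are called \emph{equivalent} if they differ by such a transformation and a permutation of the components. A solution is called \emph{nonradial} if it is not equivalent to a radial one. By \cite{CGS}, the solutions with equal components form a single class.

Gladiali, Grossi and Troestler \cite{GGT} introduced \eqref{sys} as a counterpart in higher dimensions of the Toda system. They showed that the kernel of the linearization at $(U,\dots,U)$ grows when an eigenvalue of $A$ reaches
\[
\lambda_n=\frac{(2n+N-2)(2n+N)}{N(N+2)},
\]
and they obtained a radial branch at such points. The model case is
\begin{equation}\label{two}
\begin{cases}
-\Delta u_1=\alpha u_1^p+(1-\alpha)u_2^p&\text{in }\R^N,\\
-\Delta u_2=(1-\alpha)u_1^p+\alpha u_2^p&\text{in }\R^N,\\
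u_1,u_2>0,\quad u_1,u_2\in D^{1,2}(\R^N),
\end{cases}
\end{equation}
whose critical values are $\bar\alpha_n=(1+\lambda_n)/2$.

Question 1 of \cite{GGT} asks whether nonradial solutions bifurcate, and how many. Guided by the classification of Jost and Wang \cite{JW} for the Toda system, its authors suggested that the number of solutions might match the multiplicity of $\lambda_n$, which is of order $n^{N-1}$.

The closest earlier result is in \cite{GGT2}, where nonradial branches are found for $2\times2$ systems by means of even and odd symmetries. That construction gives at most $N+2$ branches at each $\bar\alpha_n$. It does not determine which values of $\alpha$ they reach, and it leaves the case $k\ge3$ open. For the planar analogue of \eqref{two}, $n-\lfloor n/3\rfloor$ nonradial branches are obtained in \cite{BGG}. For a scalar equation on the sphere, \cite{St} gives a number of inequivalent branches at one eigenvalue which depends on the dimension. Competitive systems of Gross--Pitaevskii type have infinitely many solutions \cite{GLW,CP}. In those systems the $i$-th equation vanishes with $u_i$. This fails for \eqref{two}, where positivity is a real constraint.

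\subsection{Main results and idea of the proof}

Set
\[
m=\Bigl\lfloor\frac{N-1}2\Bigr\rfloor\ge1 .
\]
Our first theorem holds on a whole half-line of parameters, whether or not the bubble is degenerate.

\begin{theorem}\label{T1}
Let $N\ge3$, $N\neq6$. There are $\alpha_0,c,C>0$ such that, for every $\alpha\ge\alpha_0$, system \eqref{two} has at least
\[
\exp\bigl(c\,\alpha^{m/4}\bigr)
\]
pairwise inequivalent nonradial solutions. All of them satisfy $|u_i-U|\le C\alpha^{-1/4}U$.
\end{theorem}

At the critical values we determine the local bifurcation diagram completely within a symmetry class, which is defined in Section~\ref{s:red}. Neighborhoods refer to the norm $\sup|u_i|/U$.

\begin{theorem}\label{T2}
Let $N\ge3$, and replace $m$ by $1$ if $N=6$. There is $c>0$ such that, for every large $n$, there are a symmetry class and an integer $D\ge c\,n^{m/2}$ with the following properties.
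\begin{enumerate}
\item[(i)] Near $(\bar\alpha_n,U,U)$, the nontrivial solutions of \eqref{two} in this class lie on exactly $(3^{D}-1)/2$ analytic curves of solutions through that point. They are all nonradial.
\item[(ii)] Each curve is a pitchfork. It opens towards $\alpha<\bar\alpha_n$ if $N\le6$, and towards $\alpha>\bar\alpha_n$ if $N\ge7$.
\item[(iii)] For each $\alpha$ on that side and close enough to $\bar\alpha_n$, the curves carry at least $\exp(c\,n^{m/2})$ pairwise inequivalent solutions.
\end{enumerate}
\end{theorem}

So the number of branches eventually exceeds every power of the multiplicity of $\lambda_n$. The integer $D$ is the dimension of the kernel within the class, and $3^D$ is the B\'ezout number of the cubic bifurcation equation. We show that all its complex solutions are real and simple.

For $k$ equations, we let one eigenvalue $\Lambda$ of the matrix move and keep the others fixed.

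\medskip
\centerline{\textbf{Assumptions on the matrix}}
\smallskip
{\itshape
Let $A=A(\Lambda)=A_0+\Lambda\, e\,(e^*)^{\top}$, where $e,e^*\in\R^k$ and
\begin{gather}
A_0\one=\one,\qquad A_0e=0,\qquad A_0^\top e^*=0,\qquad e^*\cdot e=1,\label{H0}\\
\text{none of }\lambda_0,\lambda_2,\lambda_4,\dots\text{ is an eigenvalue of }A_0,\label{H1}\\
\kappa:=3(p-2)\gamma_3-5(p-1)\gamma_2^2\ne0,\quad\text{where }\gamma_l=\sum_{j=1}^k e_j^*e_j^l.\label{H2}
\end{gather}}

Any matrix which fixes $\one$ and has a simple real eigenvalue other than $1$ lies on a line satisfying \eqref{H0}. No symmetry of $A$ is required.

\begin{theorem}\label{T3}
Let $N\ge3$ and assume \eqref{H0}--\eqref{H2}. For every large odd $n$, statements {\rm(i)} and {\rm(iii)} of Theorem~\ref{T2} hold for \eqref{sys} at $\Lambda=\lambda_n$, with $m=\lfloor(N-1)/2\rfloor$. The curves are pitchforks, opening towards $\Lambda<\lambda_n$ if $\kappa>0$ and towards $\Lambda>\lambda_n$ if $\kappa<0$.
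\end{theorem}

Let us describe the mechanism. We move the problem to $\Sp^N\subset\mathbb C^{m+1}\times\R^{N-1-2m}$. A monomial $z^\beta$ of degree $n$ is a spherical harmonic which concentrates within distance $n^{-1/2}$ of a torus, and the position of this torus depends on $\beta$. We choose a group which keeps only the monomials whose exponents lie in a lattice of mesh about $K\sqrt n$. There are about $(\sqrt n/K)^m$ of them, and for large $K$ they hardly overlap. The bifurcation equation is then close to the uncoupled system $x_\beta^3=x_\beta$, and each torus can be given any of the labels $-1,0,1$.

For Theorem~\ref{T1} we must cross the gaps between consecutive critical values. We replace the Gaussian profile of $z^\beta$ by a solution of a cubic Schr\"odinger equation with a quadratic potential. An amplitude of order $n^{-1/2}$ is enough to cross a gap, so the solutions stay positive. The main point is to invert the linearized operator with a bound independent of the number of tori. We do so in an algebra of absolutely convergent Fourier series, where the maximum principle can be applied to each mode.

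Continuing arbitrary sequences of symbols from an uncoupled limit is the idea behind the anti-integrable limit of \cite{AA,MA} and the shadowing lemma of \cite{An}. Our reduced equation is a relative of the lowest Landau level equation \cite{ABN,GGTh}. The use of odd symmetries for $u_1-u_2$ comes from \cite{GGT2}. Exact counts of branches through nondegenerate solutions of the reduced equation appear in \cite{DGM,MP}.

\subsection{Extensions and related problems}

Theorem~\ref{T1} carries over to any $k\times k$ matrix having a large eigenvalue $2\alpha-1$ with an eigenvector whose entries are $\pm1$. Indeed, grouping the components by sign reduces \eqref{sys} to \eqref{two}. The proof also applies to the Allen--Cahn equation, whose multiplicity theory on closed manifolds is developed by min--max methods in \cite{GG}.

\begin{corollary}\label{AC}
Let $N\ge3$. For every large $\omega$, the equation $-\Delta u=\omega(u-u^3)$ on the round sphere $\Sp^N$ has at least $\exp(c\,\omega^{m/4})$ pairwise noncongruent solutions.
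\end{corollary}

Our counts are exact only inside a symmetry class, and the thresholds for $n$ and $\alpha$ are not explicit. Two questions remain.

\smallskip
\textit{Question 1. Is the number of branches at $\bar\alpha_n$ exponential in $n^{N-1}$, the order of the full kernel?}

\smallskip
\textit{Question 2. Does Theorem~\ref{T1} hold for $N=6$?}
\smallskip

When $N=6$ the local cubic term vanishes. Our ansatz would then need an amplitude of order one to cross a gap, and we lose control of positivity.

Section~\ref{s:lin} introduces the symmetries and describes the kernel. Theorems~\ref{T2} and~\ref{T3} are proved in Section~\ref{s:bif}, and Theorem~\ref{T1} and Corollary~\ref{AC} in Section~\ref{s:all}. The appendix treats the limit equation.

\section{Linearization in a symmetric class}\label{s:lin}

\subsection{The problem on the sphere}

Write $u_i=U(1+v_i)$ and regard $v_i$ as a function on $\Sp^N$ by stereographic projection. From now on $\Delta$ is the Laplace--Beltrami operator, except where a Euclidean variable is indicated. By conformal covariance, \eqref{sys} becomes
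\begin{equation}\label{sph}
Lv=A\,F(v)\quad\text{on }\Sp^N,\qquad L=\frac{4}{N(N+2)}\Bigl(-\Delta+\frac{N(N-2)}4\Bigr).
\end{equation}
Here $F$ and all products of vectors act componentwise, and
\[
F(t)=\frac{(1+t)^p-1}{p}=t+a_2t^2+a_3t^3+\cdots,\qquad a_2=\frac{p-1}2,\quad a_3=\frac{(p-1)(p-2)}6 .
\]
Solutions of \eqref{sph} with $\|v\|_\infty<1$ are smooth and give solutions of \eqref{sys}. On spherical harmonics of degree $j$, the operator $L$ is multiplication by $\lambda_j$.

Let $\ell=N-1-2m$ and $\nu=m+\ell$. Thus $\ell\in\{0,1\}$, except that $\ell=3$ in the case $N=6$ of Theorem~\ref{T2}. We write points of $\Sp^N$ as $(z,w)\in\mathbb C^{m+1}\times\R^\ell$, with
\[
z_j=r_j\ex^{i\theta_j}\quad(0\le j\le m),\qquad \xi=(r,w)\in\Sp^\nu,\qquad J=r_0\cdots r_m .
\]
The map $(z,w)\mapsto\xi$ is $1$-Lipschitz, and the volume element is $J\,d\xi\,d\theta$. Functions are expanded in modes,
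\[
h=\sum_{\beta\in\Z^{m+1}}\hat h_\beta(\xi)\,\ex^{i\beta\cdot\theta},\qquad |\beta|:=\sum_j|\beta_j| .
\]
The operator $\mathcal H=n^{-1}(-\Delta-n^2)$ acts on the coefficient $\hat h_\beta$ as
\[
H_\beta=-n^{-1}\Delta+W_\beta,\qquad W_\beta=\frac1n\Bigl(\sum_j\frac{\beta_j^2}{r_j^2}-n^2\Bigr).
\]

\subsection{The symmetries and the kernel}

Let $K\ge1$, with $n/K^2$ large. We use the following convention. The symbol $o(1)$ refers to the limit
\begin{equation}\label{lim}
K\to\infty,\qquad n/K^2\to\infty,
\end{equation}
and is uniform in $\beta$. Constants $C$ do not depend on $n$, $K$ or $\beta$. If a statement is eventually true along every sequence satisfying \eqref{lim}, then it is true for some fixed $K$ and all large $n$. We fix $K$ in this way at the end of each proof.

Choose an integer $q$ with
\begin{equation}\label{q}
K\sqrt n\le q\le2K\sqrt n,\qquad \operatorname{dist}(n/q-m,\,2\Z)\ge\tfrac12 .
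\end{equation}
This is possible because, in this range, $n/q$ crosses a long interval in steps smaller than $1$. Let $\tau_0$ multiply $z$ by $\ex^{i\pi/n}$. For $1\le j\le m$, let $\tau_j$ multiply the single coordinate $z_j$ by $\ex^{i\pi/q}$.

We say that a real function $h$ has \emph{type $\pm$} if it is invariant under $z\mapsto\bar z$ and under the action of $O(\ell)$ on $w$, and
\[
h\circ\tau_j=\pm h\qquad\text{for }j=0,\dots,m.
\]
Then $\hat h_{-\beta}=\hat h_\beta$ is real. Functions of type $+$ are even under the antipodal map. The modes of a function of type $-$ satisfy
\begin{equation}\label{modes}
\beta_0+\dots+\beta_m\in n+2n\Z,\qquad \beta_1,\dots,\beta_m\in q+2q\Z .
\end{equation}
Let $\Gamma$ be the group generated by conjugation, $O(\ell)$ and the products $\tau_i\tau_j$. The $\Gamma$-invariant functions are exactly the sums of a function of type $+$ and one of type $-$.

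Let $\B$ be the set of $\beta$ satisfying \eqref{modes} with nonnegative entries and $|\beta|=n$. Its cardinality $D$ satisfies
\begin{equation}\label{D}
C^{-1}(\sqrt n/K)^m\le D\le C(\sqrt n/K)^m .
\end{equation}
For $\beta\in\B$ put $r_{\beta,j}=\sqrt{\beta_j/n}$ and
\[
\xi_\beta=(r_\beta,0),\quad \rho_{\pm\beta}=\sqrt n\,|\xi-\xi_\beta|,\quad g_\beta=\prod_j\Bigl(\frac{r_j}{r_{\beta,j}}\Bigr)^{\beta_j},\quad Y_\beta=g_\beta\cos(\beta\cdot\theta).
\]
So $Y_\beta$ is a multiple of $\re z^\beta$. We also regard $\xi_\beta$ as the point of $\Sp^N$ with $\theta=0$, where $Y_\beta=1$.

\begin{lemma}\label{L1}
\begin{enumerate}
\item[(i)] If $\beta\in\B$, then $\beta_j\ge q/2$ for all $j$. Every $\beta\notin\pm\B$ satisfying \eqref{modes} has $|\beta|\ge n+q$.
\item[(ii)] The spherical harmonics of type $-$ and degree at most $n$ form the space $E=\operatorname{span}\{Y_\beta:\beta\in\B\}$.
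\item[(iii)] $\sqrt n\,|\xi_\beta-\xi_{\beta'}|\ge K$ for distinct $\beta,\beta'\in\B$.
\item[(iv)] $W_\beta\ge(|\beta|^2-n^2)/n$ for all $\beta$, and $W_\beta\ge\rho_\beta^2$ for $\beta\in\pm\B$.
\end{enumerate}
\end{lemma}

\begin{proof}
If \eqref{modes} holds and $\sum\beta_j=\pm n$, then \eqref{q} gives $|\beta_0|\ge q/2$, while $|\beta_j|\ge q$ for $j\ge1$. If moreover the entries have both signs, then $|\beta|\ge n+q$. In the remaining cases $|\beta|\ge3n$. This proves (i).

A polynomial of degree at most $n$ contains only modes with $|\beta|\le n$, and its component in a mode $\beta\in\B$ is a multiple of the harmonic polynomial $z^\beta$. This gives (ii). For (iii), some $j\ge1$ has $|\beta_j-\beta_j'|\ge2q$, so that $|\sqrt{\beta_j}-\sqrt{\beta_j'}|\ge q/\sqrt n$.

Since $|r|^2+|w|^2=1$, we have
\begin{equation}\label{square}
\sum_j\frac{\beta_j^2}{r_j^2}-|\beta|^2=\sum_j\Bigl(\frac{|\beta_j|}{r_j}-|\beta|r_j\Bigr)^2+|\beta|^2|w|^2 .
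\end{equation}
For $\beta\in\B$, the $j$-th square equals $n^2(r_j-r_{\beta,j})^2(1+r_{\beta,j}/r_j)^2$. This gives (iv).
\end{proof}

Around $\xi_\beta$ we use the coordinates $\xi=\exp_{\xi_\beta}(y/\sqrt n)$. Here $y=(y',y'')\in\R^m\times\R^\ell$, and $y'$ is tangent to $\{w=0\}$. Note that $\rho_\beta\le|y|\le\frac\pi2\rho_\beta$. Put
\[
H=-\Delta_y+V(y),\qquad V(y)=4|y'|^2+|y''|^2 .
\]

\begin{lemma}\label{L2}
Let $\beta\in\B$.
\begin{enumerate}
\item[(i)] We have $g_\beta\le\ex^{-\rho_\beta^2/2}$ and $\int g_\beta\le Cn^{-\nu/2}$. Moreover
\[
\sum_{\beta'}g_{\beta'}\le C\ex^{-n|w|^2/4},\qquad\int\sum_{\beta'}g_{\beta'}=o(1),
\]
and $\sum_{\beta'\ne\beta}g_{\beta'}=o(1)$ on $\{\rho_\beta\le K/2\}$.
\item[(ii)] The coefficients of $H_\beta$ converge to those of $H$, locally uniformly in $y$.
\item[(iii)] $\int g_\beta^4=(2^{-\nu/2}+o(1))\int g_\beta^2$.
\item[(iv)] If $|h|\le C$ on $\Sp^N$ and $h=o(1)$ on $\{\rho_\beta\le K/4\}$, then $\int hY_\beta=o(1)\int Y_\beta^2$.
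\end{enumerate}
\end{lemma}

\begin{proof}
Let $x_j=r_j/r_{\beta,j}-1$. Then
\[
\log g_\beta=\sum_j\beta_j\log(1+x_j)\le\sum_j\beta_jx_j=n(\xi\cdot\xi_\beta-1)=-\rho_\beta^2/2 .
\]
The bound on $\int g_\beta$ follows because $J\le1$. With \eqref{D} it gives $\int\sum g_{\beta'}\le CK^{-m}$. By Lemma~\ref{L1}(iii), $\sum_{\beta'}\ex^{-\rho_{\beta'}^2/4}\le C$. The other claims in (i) follow from this, since $\rho_{\beta'}^2\ge n|w|^2$, and $\rho_{\beta'}\ge K/2$ on $\{\rho_\beta\le K/2\}$ when $\beta'\ne\beta$.

Next, $|x_j|\le\rho_\beta/\sqrt{\beta_j}$ and $\beta_j\ge q/2\to\infty$. So $x_j\to0$ for bounded $y$, and \eqref{square} gives $W_\beta\to V$. On functions of $\xi$ we have $\Delta=\Delta_{\Sp^\nu}+\nabla\log J\cdot\nabla$. The last term contributes $O(q^{-1/2})$ to the coefficients of $H_\beta$. This proves (ii).

Expanding the logarithm to second order shows that $g_\beta\to\ex^{-|y'|^2-|y''|^2/2}$. Also $J/J(\xi_\beta)$ tends to $1$ and is bounded by $(1+\rho_\beta)^{m+1}$. Now (iii) and (iv) follow by dominated convergence, because $\int Y_\beta^2=\frac12\int g_\beta^2$.
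\end{proof}

\subsection{Inequivalent solutions}

The next lemma shows that passing to equivalence classes costs only a polynomial factor.

\begin{lemma}\label{L3}
Let $n\ge3$ and $\|A\|\le C_0n^2$. Let $\mathcal S$ be a set of $\Gamma$-invariant solutions of \eqref{sph} such that
\[
\|v\|_\infty\le C_0\e\le\tfrac12,\qquad\|v-v'\|_\infty\ge\e\quad\text{for distinct }v,v'\in\mathcal S .
\]
Then an equivalence class contains at most $C(N,k,C_0)\,n^{N(N+1)}$ elements of $\mathcal S$. Every element of $\mathcal S$ which depends on $\theta$ is nonradial.
\end{lemma}

\begin{proof}
The group $\Gamma$ fixes no nonzero vector. So for $v\in\mathcal S$, the measure with density $\sum_i(1+v_i)^{p+1}$ has its center of mass at the origin. A M\"obius map realizing an equivalence sends one such measure to another. Write the map as $O_1\delta O_2$, where $O_1,O_2$ are orthogonal and $\delta$ is a dilation in stereographic coordinates. If $\delta\ne\mathrm{id}$, it strictly increases, or strictly decreases, the last coordinate of all points but the poles. It would then move the center of mass. Hence the map is orthogonal.

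By \eqref{sph}, $\|\nabla v\|_\infty\le C\|\Delta v\|_\infty\le Cn^2\e$. Therefore $\|v\circ O-v\circ O'\|_\infty\ge\e$ implies $|O-O'|\ge C^{-1}n^{-2}$. The first claim follows, since $O(N+1)$ has dimension $N(N+1)/2$ and there are $k!$ permutations.

Suppose that $v$ is equivalent to a radial solution. It is then invariant under a conjugate of $O(N)$ in the M\"obius group, which fixes a point $x_0\in\Sp^N$. By the first paragraph this conjugate consists of isometries. So $v$ is invariant under all rotations about the axis $\R x_0$, and by symmetry also about $\R\tau_0^2x_0$. If the two axes differ, $v$ is constant. If they coincide, then $x_0\in\{0\}\times\R^\ell$. In both cases $v$ does not depend on $\theta$.
\end{proof}

\section{The bifurcation result}\label{s:bif}

\subsection{The reduced equation}\label{s:red}

We prove Theorems~\ref{T2} and~\ref{T3} together. System \eqref{two} satisfies \eqref{H0} and \eqref{H1} with
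\[
A_0=\tfrac12\one\one^\top,\quad e=2e^*=(1,-1),\quad\Lambda=2\alpha-1,
\]
and it has $\gamma_2=0$, $\gamma_3=1$ and $\kappa=3(p-2)$. The symmetry classes are the following.
\begin{itemize}
\item In Theorem~\ref{T2}, $v=(s+d,s-d)$, with $s$ of type $+$ and $d$ of type $-$.
\item In Theorem~\ref{T3}, all components of $v$ are $\Gamma$-invariant.
\end{itemize}
Both sides of \eqref{sph} preserve these classes. We regard the equation as an analytic map from a neighborhood of $0$ in $C^{2,1/2}$ to $C^{0,1/2}$.

Split $\R^k=\R e\oplus(e^*)^\perp$. On the second factor $A=A_0$, and $L-A_0$ is invertible in the class. For type $+$ this follows from \eqref{H1}, and for type $-$ from Lemma~\ref{L1}(ii), as $n$ is large. On the first factor, the kernel of $L-\lambda_n$ is $E$. In Theorem~\ref{T3} this uses that $n$ is odd, so that no harmonic of degree $n$ has type $+$. Hence $L-A(\lambda_n)$ has kernel $eE$ and range $\{h:\Pi(e^*\cdot h)=0\}$, where $\Pi$ is the $L^2$ projection onto $E$.

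Write $v=e\phi+\tilde v$, where $\phi=\sum t_\beta Y_\beta$ and $\Pi(e^*\cdot\tilde v)=0$. Set $|t|=\max|t_\beta|$ and $\delta=\lambda_n/\Lambda-1$. In this subsection the constants in $O(\cdot)$ may depend on $n$ and $K$. The Lyapunov--Schmidt reduction gives $\tilde v$ as an analytic function of $(t,\delta)$, with
\[
\tilde v=a_2\bigl(\gamma_2\,e\,T\phi^2+(L-A_0)^{-1}A_0(e^2\phi^2)\bigr)+O(|t|^3+|\delta||t|^2).
\]
Here $T=\lambda_n(L-\lambda_n)^{-1}$ on even functions. It occurs only if $\gamma_2\ne0$, hence only for odd $n$.

The remaining equation is $\delta\phi=\Pi\bigl(e^*\cdot(F(v)-v)\bigr)$. It is odd in $t$, because $v\mapsto v\circ\tau_0$ preserves the problem and changes the sign of $\phi$. It therefore reads
\begin{equation}\label{red}
\delta t=P(t)+O(|\delta||t|^3+|t|^5),\qquad P_\beta(t)=\frac{\int\mathcal C(\phi)Y_\beta}{\int Y_\beta^2},
\end{equation}
where
\begin{gather*}
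\mathcal C(\phi)=a_3\gamma_3\phi^3+2a_2^2\,\phi\,\bigl(\gamma_2^2\,T\phi^2+R\phi^2\bigr),\\
Rh=e^*\cdot\bigl[e\,(L-A_0)^{-1}A_0(e^2h)\bigr].
\end{gather*}
The operator $R$ does not depend on $n$. By \eqref{H1} and elliptic regularity, it is bounded from even functions in $L^N$ to $L^\infty$. For system \eqref{two} we have $R=(L-1)^{-1}$, and the usual bound on the Green function gives, for even $h$,
\begin{equation}\label{green}
|Rh(x)|\le C\int_{\Sp^N}|x-x'|^{2-N}|h(x')|\,dx' .
\end{equation}

\subsection{Decoupling of the cubic term}

\begin{lemma}\label{L4}
Let $n$ be odd, and let $f(z)$ be a homogeneous holomorphic polynomial of degree $n$ with $|f|\le1$ on $\Sp^N$. Then, uniformly on $\Sp^N$ and in $f$,
\[
T(\re f)^2=-\tfrac12|f|^2+\tfrac16\re f^2+O(1/n).
\]
\end{lemma}

\begin{proof}
We have $(\re f)^2=\frac12|f|^2+\frac12\re f^2$. The last term is a harmonic of degree $2n$, and $\lambda_n/(\lambda_{2n}-\lambda_n)=\frac13+O(1/n)$.

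We claim that $h=|f|^2$ satisfies $\|h\|_{C^j}\le C_jn^{j/2}$. Where $|z|\le\frac12$, this follows from $|f|\le|z|^n$ and Cauchy's estimates. At any other point we may assume, after a unitary change of variables, that $z=(z_0,z')$ with $z'=0$. Nearby,
\[
h=(1-|z'|^2-|w|^2)^n\,|f(1,z'/z_0)|^2 .
\]
The derivatives of order $j$ of the first factor are $O(n^{j/2})$. So are those of the second factor at $z'=0$. This follows from $|f(1,\zeta)|\le(1+|\zeta|^2)^{n/2}$ and Cauchy's estimates on $|\zeta|\le n^{-1/2}$. The claim is proved.

Now use the identity
\[
Th=-\sum_{j=0}^{l-1}(L/\lambda_n)^jh+T(L/\lambda_n)^lh,\qquad l=N+2 .
\]
The $j$-th term of the sum is $O(n^{-j})$. Since $n$ is odd, $T$ has norm $O(n)$ on even functions in $H^N(\Sp^N)\subset L^\infty$. So the last term is $O(n^{1-l+N/2})=O(1/n)$.
\end{proof}

Let $\iota$ be the sign of $\kappa$. In the case $N=6$ of Theorem~\ref{T2}, where $\kappa=0$, let $\iota=1$.

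\begin{proposition}\label{P1}
There are numbers $\bar\kappa>0$ and $\kappa_\beta\in[C^{-1}\bar\kappa,C\bar\kappa]$ such that
\[
P_\beta(t)=\iota\kappa_\beta t_\beta^3+o(\bar\kappa)\qquad\text{uniformly for }|t|\le1 .
\]
\end{proposition}

\begin{proof}
\emph{The case $\kappa\ne0$.} We take $\bar\kappa=1$. Write $\phi=\re f$ with $f=\sum t_\beta g_\beta\ex^{i\beta\cdot\theta}$. By Lemma~\ref{L2}(i), $|f|\le C$ and
\[
\|R\phi^2\|_\infty\le C\|\phi^2\|_{L^N}=o(1).
\]
By Lemma~\ref{L4}, $\mathcal C(\phi)$ is bounded. Put $\vartheta=\beta\cdot\theta$. On $\{\rho_\beta\le K/2\}$ we have $f=t_\beta g_\beta\ex^{i\vartheta}+o(1)$, and so
\[
\mathcal C(\phi)=t_\beta^3g_\beta^3\Bigl[a_3\gamma_3\cos^3\vartheta+2a_2^2\gamma_2^2\cos\vartheta\,\bigl(-\tfrac12+\tfrac16\cos2\vartheta\bigr)\Bigr]+o(1).
\]
The Fourier coefficient of $\cos\vartheta$ in the bracket is $\frac34a_3\gamma_3-\frac56a_2^2\gamma_2^2=\frac{p-1}{24}\kappa$. Parts (iii) and (iv) of Lemma~\ref{L2} give the claim, with $\kappa_\beta=2^{-\nu/2}\frac{p-1}{24}|\kappa|$.

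\smallskip
\emph{The case $N=6$ of Theorem~\ref{T2}.} Here $\ell=3$, $\nu=4$, $R=12(-\Delta-6)^{-1}$ and $\mathcal C(\phi)=\frac12\phi R\phi^2$. We take $\bar\kappa=1/n$. The measure $d\mathfrak m=\ex^{-n|w|^2/4}dx$ gives a ball of radius $r$ a mass at most $C\min(r^6,n^{-3/2}r^3)$. Summing over dyadic shells, we get
\[
\int\frac{d\mathfrak m(x')}{|x-x'|^4}\le\frac Cn,\qquad\int_{|x-x'|\ge K/(4\sqrt n)}\frac{d\mathfrak m(x')}{|x-x'|^4}\le\frac C{Kn}.
\]
Combine these bounds with \eqref{green} and Lemma~\ref{L2}(i). We find that $R\phi^2$ and $RY_\beta^2$ are $O(1/n)$ everywhere, and that $R(\phi^2-t_\beta^2Y_\beta^2)=o(1/n)$ on $\{\rho_\beta\le K/4\}$. Lemma~\ref{L2}(iv) then gives the expansion, with
\[
\kappa_\beta=\frac{\int Y_\beta^2\,RY_\beta^2}{2\int Y_\beta^2}\le\frac Cn .
\]

It remains to bound $\kappa_\beta$ from below. Let $h=g_\beta^2$, and let $\bar h$ be its mean. The function $Y_\beta^2-\frac12h$ is a harmonic of degree $2n$ orthogonal to $h$, so $\int Y_\beta^2RY_\beta^2\ge\frac14\int hRh$. On even functions of mean zero, $0<-\Delta-6\le-\Delta$. By the Cauchy--Schwarz inequality,
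\[
\int hRh\ge12\,\frac{\|h-\bar h\|_2^4}{\|\nabla h\|_2^2}-C\bar h^2 .
\]
By Lemma~\ref{L2}, $\bar h\le Cn^{-2}$ and $\bar h\le C\|h\|_2^2$, so $\bar h^2\le Cn^{-2}\|h\|_2^2$. Testing $H_\beta g_\beta=(N-1)g_\beta$ with $g_\beta^3$ and using $W_\beta\ge0$, we get $\|\nabla h\|_2^2\le Cn\|h\|_2^2$. Therefore $\int hRh\ge\|h\|_2^2/(Cn)$, and Lemma~\ref{L2}(iii) gives $\kappa_\beta\ge1/(Cn)$.
\end{proof}

\subsection{Counting the branches}

\begin{lemma}\label{L5}
Eventually in the limit \eqref{lim}, the equations $P(t)=0$ and $P(t)=-\iota t$ have only the zero solution, and $P(t)=\iota t$ has exactly $3^D$ solutions. These are nondegenerate and have the form
\[
t_\beta^\sigma=\kappa_\beta^{-1/2}(\sigma_\beta+o(1)),\qquad\sigma\in\{-1,0,1\}^{\B}.
\]
\end{lemma}

\begin{proof}
With $x_\beta=\kappa_\beta^{1/2}t_\beta$, the equation $P(t)=\iota\lambda t$ becomes
\[
x_\beta^3+\mathcal R_\beta(x)=\lambda x_\beta,
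\]
where $\mathcal R$ is a homogeneous cubic map and $|\mathcal R(x)|=o(1)|x|^3$. By polarization, $\mathcal R'(x)$ has operator norm $o(1)|x|^2$ for the maximum norm, independently of $D$.

A coordinate of largest modulus gives $|x|^3-\lambda|x|\le o(1)|x|^3$. So $x=0$ if $\lambda\le0$. If $\lambda=1$, then $|x|\le2$ and $x_\beta^3-x_\beta=o(1)$, which means that $x=\sigma+o(1)$ for some $\sigma$. Conversely, for each $\sigma$ the map
\[
x\mapsto\Bigl(x_\beta-\frac{x_\beta^3-x_\beta+\mathcal R_\beta(x)}{3\sigma_\beta^2-1}\Bigr)_{\beta\in\B}
\]
has derivative of norm at most $\frac12$ on $\{|x-\sigma|\le\frac1{10}\}$, and it moves $\sigma$ by $o(1)$. So this box contains exactly one solution, which is nondegenerate.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{T2} and~\ref{T3}]
Fix $K$ large, and then let $n$ be large. Since $P$ vanishes only at $0$, \eqref{red} shows that $|\delta|$ and $|t|^2$ are comparable for small solutions with $t\ne0$. As such solutions tend to zero, $t/|\delta|^{1/2}$ can accumulate only at nonzero solutions of $P(t)=\pm t$, where the sign is that of $\delta$. By Lemma~\ref{L5}, $\delta$ has the sign $\iota$, and $t/|\delta|^{1/2}$ is close to some $t^\sigma$ with $\sigma\ne0$.

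Put $\delta=\iota\e^2$ and $t=\e\tilde t$. Then \eqref{red} becomes the analytic equation $\iota\tilde t=P(\tilde t)+O(\e^2)$. By the implicit function theorem, it has exactly one solution near each $t^\sigma$. We obtain the analytic curves
\[
\Lambda=\frac{\lambda_n}{1+\iota\e^2},\qquad v^\sigma=\e\,e\,\phi^\sigma+O(\e^2),\qquad\phi^\sigma=\sum_\beta t_\beta^\sigma Y_\beta .
\]
Two labels give the same curve exactly when they are equal or opposite. This proves the count in (i) and the direction of the pitchforks.

By Lemma~\ref{L2}(i), $\|\phi^\sigma\|_\infty\le C\bar\kappa^{-1/2}$ and $\phi^\sigma(\xi_\beta)=\kappa_\beta^{-1/2}(\sigma_\beta+o(1))$. So for small $\e>0$, Lemma~\ref{L3} applies to the $3^D-1$ solutions $v^\sigma$, with $C_0$ independent of $n$. They are nonradial, and they form at least $(3^D-1)/(Cn^{N(N+1)})$ classes. Now (iii) follows from \eqref{D}.
\end{proof}

\section{Solutions for every large parameter}\label{s:all}

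In this section we consider \eqref{two} with $N\ne6$. Thus $\ell\le1$, and $\iota$ is the sign of $a_3$. If $\iota=1$, then $N\le5$ and $\nu\le2$.

\subsection{The functional setting}

Let $X^\pm$ be the Banach space of continuous functions of type $\pm$ for which
\[
\|h\|=\sup_\xi\,[h](\xi)<\infty,\qquad\text{where }[h]=\sum_\beta|\hat h_\beta| .
\]
We have $|h|\le[h]$ and $[hh']\le[h][h']$. The operator $R=(L-1)^{-1}$ commutes with translations in $\theta$. Applying \eqref{green} to each mode, we get
\begin{equation}\label{RX}
\|Rh\|\le C\,\bigl\|[h]\bigr\|_{L^N}\le C\|h\|,\qquad h\in X^+ .
\end{equation}
By Lemma~\ref{L1}(ii), $\mathcal H\ge N-1$ on functions of type $-$. So $\G=(\mathcal H+1)^{-1}$ is well defined on them. The next lemma shows that $\G$ confines each mode to its own torus.

\begin{lemma}\label{L6}
The operator $\G$ is compact on $X^-$ and has norm at most $1$. Let $f\in X^-$ and $h=\G f$.
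\begin{enumerate}
\item[(i)] If $f$ has no modes in $\pm\B$, then $\|h\|\le\|f\|/(2q)$.
\item[(ii)] For every $\xi$ and $\rho\ge2$, the sum of $|\hat h_\beta(\xi)|$ over all $\beta$ such that $\beta\notin\pm\B$ or $\rho_\beta(\xi)\ge\rho$ is at most $C(\rho^{-2}+q^{-1})\|f\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume $\|f\|=1$. By elliptic regularity, each $\hat h_\beta\ex^{i\beta\cdot\theta}$ belongs to $W^{2,r}(\Sp^N)$ for all $r<\infty$. In particular $|\hat h_\beta|$ is Lipschitz on $\Sp^N$. On $\{J>0\}$, Kato's inequality gives
\[
-n^{-1}\Delta|\hat h_\beta|+(1+W_\beta)|\hat h_\beta|\le|\hat f_\beta| .
\]
Take finitely many modes satisfying $W_\beta\ge W_*$ on an open set $\Omega\subset\Sp^N$, where $W_*\ge0$ is a constant. The sum $u$ of the corresponding $|\hat h_\beta|$ satisfies
\begin{equation}\label{sub}
-n^{-1}\Delta u+(1+W_*)u\le1 .
\end{equation}
This holds weakly in all of $\Omega$, because $\{J=0\}$ has codimension two and so has zero capacity.

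For $\Omega=\Sp^N$, the maximum principle gives $u\le1/(1+W_*)$. By Lemma~\ref{L1}, we can take $W_*=0$ for all modes and $W_*=2q$ for the modes outside $\pm\B$. This gives the norm bound and (i). For the modes with $|\beta|\ge B$, we can let $W_*\to\infty$ as $B\to\infty$. Hence $\G$ is the limit in norm of its truncations to finitely many modes. These are compact by the Arzel\`a--Ascoli theorem.

For (ii), let $\Omega$ be the geodesic ball of radius $n^{-1/2}$ about a point $x_0$ lying over $\xi$. By Lemma~\ref{L1}, the modes in question allow $W_*=\min\{(\rho-1)^2,2q\}$. The function
\[
n\operatorname{dist}(\cdot,x_0)^2+(2N+1)/W_*
\]
is a supersolution of \eqref{sub}, since $\Delta\operatorname{dist}(\cdot,x_0)^2\le2N$. On $\partial\Omega$ it is at least $1$, hence at least $u$. Therefore $u(x_0)\le(2N+1)/W_*$.
\end{proof}

With $v=(s+d,s-d)$, system \eqref{sph} reads
\[
(L-1)s=F_1(s,d),\qquad(L-\Lambda)d=\Lambda\,d\,F_2(s,d).
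\]
Here $F_1$ and $F_2$ are convergent power series in $(s,d^2)$, with
\[
F_1=a_2d^2+O(s^2+d^4),\qquad F_2=2a_2s+a_3d^2+O(s^2+d^4).
\]
By \eqref{RX} and the algebra property, the first equation determines $s\in X^+$ as an analytic function $s=a_2Rd^2+O(\|d\|^4)$ of small $d\in X^-$. The radius of convergence and the bounds do not depend on $n$ or $K$. Put
\begin{equation}\label{scale}
\omega=\frac{N(N+2)}4\Lambda=\frac{N(N-2)}4+n^2+n\mu,\qquad d=\e\psi,\qquad\e^2=\frac{4n}{3|a_3|\omega},
\end{equation}
where $\mu$ ranges over a bounded set. Then $\e$ is of order $n^{-1/2}$, and the second equation becomes
\begin{equation}\label{psi}
(\mathcal H-\mu)\psi=\tfrac43\iota\psi^3+b\,\psi R\psi^2+\mathcal E(\psi).
\end{equation}
Here $b=8a_2^2/(3|a_3|)$. The remainder $\mathcal E$ and its first two derivatives are $O(n\e^4)=O(1/n)$ on bounded subsets of $X^-$.

Near each torus we use the following profile, which is constructed in the appendix.

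\begin{proposition}\label{P2}
Let $\ell\le1$, and suppose that $\iota=-1$, or that $\iota=1$ and $\nu\le2$. There is a compact interval $I$ of length $3$ such that, for every $\mu\in I$, the equation
\begin{equation}\label{limit}
(H-\mu)\Phi=\iota\Phi^3\quad\text{in }\R^\nu
\end{equation}
has a positive Schwartz solution $\Phi$, even in $y''$, with the following property. Neither $H-\mu$ nor $H-\mu-3\iota\Phi^2$ annihilates a nonzero bounded function which is even in $y''$.
\end{proposition}

\subsection{Application of the contraction principle}

\begin{proposition}\label{P3}
Fix $\mu_*\in I$, and let $\Phi$ be the corresponding profile. Suppose that \eqref{lim} holds and $\mu\to\mu_*$. Then eventually, for every $\sigma\in\{-1,0,1\}^\B$, equation \eqref{psi} has a solution $\psi^\sigma\in X^-$ with
\[
\|\psi^\sigma\|\le C,\qquad\psi^\sigma(\xi_\beta)=\sigma_\beta\Phi(0)+o(1),
\]
uniformly in $\sigma$ and $\beta$.
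\end{proposition}

\begin{proof}
We argue along a sequence of parameters with arbitrary labels $\sigma$. We look for a zero of
\[
\mathcal F(\psi)=\psi-\G\bigl[(\mu+1)\psi+\tfrac43\iota\psi^3+b\,\psi R\psi^2+\mathcal E(\psi)\bigr].
\]

\emph{Step 1: the approximate solution.} Let $\chi$ be a smooth cutoff, equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. Put $\Phi_M=\chi(|y|/M)\Phi$. Then $(H-\mu_*)\Phi_M-\iota\Phi_M^3\to0$ uniformly as $M\to\infty$. By Lemma~\ref{L2}(ii), we can let $M\to\infty$ so slowly that $M/K\to0$, $M^2/q\to0$ and
\[
(H_\beta-\mu)\Phi_M-\iota\Phi_M^3=o(1)\quad\text{uniformly in }y\text{ and }\beta .
\]
Let $\Phi^\beta$ denote $\Phi_M$, read in the coordinates around $\xi_\beta$. These functions have disjoint supports, contained in $\{J>0\}$. So
\[
\Psi=\sum_{\beta\in\B}\sigma_\beta\Phi^\beta\cos(\beta\cdot\theta)
\]
belongs to $X^-$, and $\|\Psi\|\le\|\Phi\|_\infty$.

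By Lemma~\ref{L1}(iii), the support of $[\Psi]$ has measure at most $C(M/K)^\nu=o(1)$. Hence \eqref{RX} gives
\begin{equation}\label{small}
\|R(\Psi h)\|=o(1)\|h\|,\qquad h\in X^- .
\end{equation}
Since $\frac43\cos^3\vartheta=\cos\vartheta+\frac13\cos3\vartheta$, we find
\[
\mathcal F(\Psi)=-\frac\iota3\,\G\Bigl[\sum_\beta\sigma_\beta(\Phi^\beta)^3\cos(3\beta\cdot\theta)\Bigr]+o(1).
\]
By Lemma~\ref{L6}(i), $\|\mathcal F(\Psi)\|=o(1)$.

\smallskip
\emph{Step 2: the linearized operator.} By \eqref{small}, $\mathcal F'(\Psi)=\mathcal L+o(1)$ in operator norm, where
\[
\mathcal Lh=h-\G\bigl[(\mu+1+4\iota\Psi^2)h\bigr].
\]
We claim that $\mathcal L$ is eventually invertible, with $\|\mathcal L^{-1}\|\le C$. Since $\G$ is compact, it is enough to bound $\mathcal L$ from below.

Suppose instead that $\|h\|=1$ and $\|\mathcal Lh\|\to0$ along a subsequence. Put $f=(\mu+1+4\iota\Psi^2)h$ and $u=\G f$. Then $\|f\|\le C$ and $\|u-h\|\to0$. Choose $\xi$ with $[u](\xi)\ge\frac34$. Fix $\rho$ so large that the sum in Lemma~\ref{L6}(ii), applied to $u$, is eventually at most $\frac14$. Once $K>2\rho$, at most one $\beta\in\B$ has $\rho_\beta(\xi)<\rho$. So there is exactly one, and it satisfies
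\begin{equation}\label{nonzero}
|\hat u_\beta(\xi)|=|\hat u_{-\beta}(\xi)|\ge\tfrac14 .
\end{equation}

On $\{\rho_\beta\le K/2\}$ we have $4\Psi^2=\sigma_\beta^2\Phi_M^2\,(2+\ex^{2i\beta\cdot\theta}+\ex^{-2i\beta\cdot\theta})$. As $\hat h_{-\beta}=\hat h_\beta$, on this set
\[
(H_\beta+1)\hat u_\beta=(\mu+1)\hat h_\beta+\iota\sigma_\beta^2\Phi_M^2\,\bigl(3\hat h_\beta+\hat h_{3\beta}\bigr).
\]
Here $\hat h_\beta=\hat u_\beta+o(1)$, and $\hat h_{3\beta}=\hat u_{3\beta}+o(1)=o(1)$ by Lemma~\ref{L6}(i). We may assume that $\sigma_\beta^2$ is constant along the sequence. By Lemma~\ref{L2}(ii) and interior $W^{2,r}$ estimates, a subsequence of $\hat u_\beta$ converges, locally uniformly in $y$, to a bounded solution of
\[
(H-\mu_*-3\iota\sigma_\beta^2\Phi^2)u_\infty=0 .
\]
The limit is even in $y''$, and it is nonzero by \eqref{nonzero}. This contradicts Proposition~\ref{P2}.

\smallskip
\emph{Step 3: conclusion.} The second derivative of $\mathcal F$ is uniformly bounded on bounded sets. By Steps 1 and 2, the map $\psi\mapsto\psi-\mathcal F'(\Psi)^{-1}\mathcal F(\psi)$ is a contraction of a small ball of fixed radius about $\Psi$. Its fixed point satisfies $\|\psi^\sigma-\Psi\|=o(1)$. Finally, $\Psi(\xi_\beta)=\sigma_\beta\Phi(0)$.
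\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
By Proposition~\ref{P3}, each $\mu_*\in I$ has a neighborhood on which, for some fixed $K$ and all large $n$, the solutions $\psi^\sigma$ exist, are uniformly bounded, and satisfy
\[
|\psi^\sigma(\xi_\beta)-\sigma_\beta\Phi(0)|\le\tfrac14\Phi(0).
\]
Finitely many of these neighborhoods cover $I$, so the constants below are uniform for $\mu\in I$.

The corresponding solutions $v^\sigma$ of \eqref{sph} satisfy $\|v^\sigma\|_\infty\le Cn^{-1/2}$, and $\|v^\sigma-v^{\sigma'}\|_\infty\ge C^{-1}n^{-1/2}$ for $\sigma\ne\sigma'$. In particular they give positive solutions of \eqref{two}. For $\sigma\ne0$, the function $\psi^\sigma$ is nonzero and of type $-$, so it depends on $\theta$. By Lemma~\ref{L3} and \eqref{D}, we obtain at least $\exp(c\,n^{m/2})$ pairwise inequivalent nonradial solutions.

Since $I$ has length $3$, the intervals $n^2+nI$ and $(n+1)^2+(n+1)I$ overlap for large $n$. So every large $\Lambda=2\alpha-1$ can be written as in \eqref{scale}, with $\mu\in I$ and $n$ comparable to $\alpha^{1/2}$. The theorem follows.
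\end{proof}

\begin{proof}[Proof of Corollary~\ref{AC}]
Put $\omega=n^2+n\mu$ and $u=\e\psi$, with $\e^2=4n/(3\omega)$. The equation becomes \eqref{psi} with $\iota=-1$, $b=0$ and $\mathcal E=0$. Propositions~\ref{P2} and~\ref{P3} then apply in every dimension $N\ge3$. We conclude as above, counting congruence classes as in the second paragraph of the proof of Lemma~\ref{L3}.
\end{proof}

\appendix

\section{Nondegenerate solutions of the limit equation}

We use two classical facts about $-\Delta Q+Q=Q^3$ in $\R^\nu$, $\nu\le2$. First, minimizing sequences for $\|u\|_{H^1}$ under the constraint $\|u\|_{L^4}=1$ are relatively compact in $H^1$ up to translations \cite{Li}. Second, the positive solution $Q\in H^1$ is unique up to translations and can be taken radial, and the kernel of $-\Delta+1-3Q^2$ in $H^1$ is spanned by $\partial_1Q,\dots,\partial_\nu Q$ \cite{Kw,We}. The case $\iota=1$ below is a semiclassical argument in the spirit of \cite{FW}.

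\begin{proof}[Proof of Proposition~\ref{P2}]
Since $V\to\infty$, bounded solutions of \eqref{limit} and of the two linear equations decay exponentially. This follows by comparison with $C\ex^{-|y|}+\eta\,\ex^{|y|}$ outside a ball, letting $\eta\to0$. By elliptic estimates they are Schwartz functions. So it is enough to study the kernels in $L^2$. On functions even in $y''$, the eigenvalues of $H$ are $N-1+4j$, $j\ge0$.

\smallskip
\emph{The case $\iota=-1$.} Take $I=[N-\frac12,N+\frac52]$, which contains none of these eigenvalues. The functional
\[
\frac12\int\bigl(|\nabla\Phi|^2+(V-\mu)\Phi^2\bigr)+\frac14\int\Phi^4
\]
is coercive on the functions in $L^4$ and in the form domain of $H$ which are even in $y''$. Its infimum is negative because $\mu>N-1$. Replacing a minimizer by $\min(|\Phi|,\sqrt\mu)$ does not increase the functional, so we obtain a bounded positive solution $\Phi$. It is the ground state of $H-\mu+\Phi^2$, with eigenvalue zero. Hence $H-\mu+3\Phi^2$ is strictly positive.

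\smallskip
\emph{The case $\iota=1$.} We show that every sufficiently negative $\mu$ has the required property. Clearly $H-\mu>0$. Put $\Phi(y)=|\mu|^{1/2}Q_\eta(x)$, with $x=|\mu|^{1/2}y$ and $\eta=\mu^{-2}$. The equation becomes
\[
-\Delta Q_\eta+(1+\eta V)Q_\eta=Q_\eta^3 .
\]
We take for $Q_\eta$ a multiple of a positive minimizer of $\int|\nabla u|^2+(1+\eta V)u^2$ under the constraint $\|u\|_{L^4}=1$. By Steiner symmetrization, we may assume that it is even in each $x_j$ and nonincreasing in $|x_j|$. As $\eta\to0$, these minimizers form a minimizing sequence for the problem with $\eta=0$. They are even, so $Q_\eta\to Q$ in $H^1$.

The kernel of $\mathcal A_\eta=-\Delta+1+\eta V-3Q_\eta^2$ splits according to parity in each variable. On the half-space $\{x_j>0\}$, the function $-\partial_jQ_\eta$ is nonnegative, vanishes on the boundary, and satisfies
\[
\mathcal A_\eta(-\partial_jQ_\eta)=\eta\,(\partial_jV)\,Q_\eta>0 .
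\]
Testing with the first Dirichlet eigenfunction shows that the first eigenvalue of $\mathcal A_\eta$ on the half-space is positive. So the kernel contains no nonzero function which is odd in some $x_j$.

Suppose that, along a sequence $\eta\to0$, the kernel contains a function $h_\eta$ which is even in all variables and has $\|h_\eta\|_{H^1}=1$. Then $3\int Q_\eta^2h_\eta^2\ge1$. A weak limit $h$ therefore satisfies $3\int Q^2h^2\ge1$. It is a nonzero even element of the kernel of $-\Delta+1-3Q^2$, which is impossible.
\end{proof}

\end{document}
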